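\documentclass{amsart}

\usepackage[alphabetic]{amsrefs}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sthm}[subsubsection]{Theorem}
\newtheorem{sprop}[subsubsection]{Proposition}
\newtheorem{slemma}[subsubsection]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{{\overline{\mathbb{Q}}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\avg}{\mathbf{E}}

\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
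\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Ranks of Jacobians in iterated towers]{Ranks of Jacobians in iterated towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}
Let $A$ be an abelian variety over $\Qbar(t)$ and let
$\Qbar(t)\subset\Qbar(t_1)\subset\Qbar(t_2)\subset\cdots$ be a tower
of rational function fields. Is the rank of $A(\Qbar(t_n))$ bounded?
The question has mostly been studied for Kummer towers and other
Galois towers; see \cite{Shioda86}, \cite{Silverman04},
\cite{Ellenberg06}, and \cite{Ulmer13}. Ulmer and Zarhin \cite{UZ}
found absolutely simple Jacobians of every dimension $g\ge2$ with
bounded rank over the fields $\Qbar(t^{1/p^r})$. Dolce and Tropeano
\cite{DT} recently proved boundedness in all abelian towers with a
fixed finite branch locus. For non-isotrivial elliptic curves they
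deduced it in all towers whose Galois closures have bounded genus.

For such curves, a conjecture of Ulmer \cite{Ulmer17} would give
boundedness in \emph{every} tower of rational function fields. He
proved this for very general curves of height at least 3 over $\C(t)$,
but that result yields no curve over $\Qbar(t)$. A typical tower is
branched over infinitely many points and its layers have few
automorphisms, so the methods used for Galois towers do not apply.

Here we treat towers of this kind, namely those obtained by iterating
a polynomial. We say that $A$ has \emph{type $I_0^*$ at $0$} if its
quadratic twist by $t$ has good reduction at $t=0$. Nothing is assumed
about the dimension of $A$ or its reduction elsewhere. We write $f^j$
for the $j$-th iterate of $f$.

\begin{thm}\label{thm:main}
Let $A$ be an abelian variety over $\Qbar(t)$ of type $I_0^*$ at $0$.
Let $f$ be a monic polynomial of degree $e\ge2$ whose coefficients are
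algebraic integers, and put
$\mathcal P=\{f^j(\gamma):f'(\gamma)=0,\ j\ge1\}$. Suppose that
\begin{itemize}
\item[(i)] the roots of $f'$ are simple and do not lie in $\mathcal P$;
\item[(ii)] $f'$ is non-zero modulo every prime;
\item[(iii)] under each embedding of $\Qbar$ in $\C$, the set
$\mathcal P$ is bounded away from $0$.
\end{itemize}
Let $t_0=t$ and $f(t_n)=t_{n-1}$. Then $\bigcup_nA(\Qbar(t_n))$ is
finitely generated.
\end{thm}

The hypotheses on $f$ are mild. If $f_0\in\Z[z]$ is monic and $f_0'$ is
primitive with simple roots, they hold for $f_0+c$ for all but finitely
many integers $c$. The hypothesis on $A$ holds for the Jacobians of the
curves
$$ty^2=x^{2g+1}-x+t-1$$
of \cite{UZ}. These Jacobians thus have bounded rank in each of the
towers $t_n^2+t_n+c=t_{n-1}$ with $c$ a positive integer.

Theorem~\ref{thm:main} follows from a bound for the rank over an
arbitrary extension $t=\phi(u)$, with $\phi$ monic, integral and
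squarefree (Theorem~\ref{thm:criterion}). The bound depends on $\phi$
only through a number $\kappa(\phi)$ which measures how closely the
roots of $\phi$ collide, in pairs at finitely many places and in
triples at the others. The degree and the height of $\phi$ do not
otherwise enter. For instance, the rank is also bounded over all the
extensions $t=u^a+u^b+1$ with $a$ and $b$ coprime.

The proof compares two estimates for the Betti measures of the points
of $A(\Qbar(u))$. The product formula shows that these measures are very
evenly distributed on the $u$-line (Section~\ref{s:arith}). On the
other hand, when there are many independent points, the measure of a
random linear combination of them fluctuates on many scales
(Section~\ref{s:betti}).

We do not settle the question in general. Type $I_0^*$ is what makes a
collision of two roots harmless, and we do not know how to remove this
hypothesis. We do not compute the ranks. Also, our hypotheses exclude
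$f=z^e$, so the theorem complements \cite{DT} and does not contain it.

\section{Fluctuation of Betti measures}\label{s:betti}

\subsection{Notation}\label{ss:betti}
In this section $S\subset\C$ is a finite non-empty set and $A$ is a
polarized abelian scheme of relative dimension $g$ over $\C\setminus S$.
Over a disc we may write $A_t=\C^g/(\Delta\Z^g+\tau(t)\Z^g)$, where
$\Delta$ is the type of the polarization and $\tau$ is a holomorphic map
to the Siegel space. Put $Y=\im\tau$. We normalize $dd^c$ by
$dd^c\log|t|=\delta_0$.

Let $\phi\in\C[u]$ have degree $N\ge1$ and put $t=\phi(u)$. If
$P\in A(\C(u))$ has local logarithm $z$, set
$$\eta_P=\frac{dz}{dt}-\tau'Y^{-1}\im z.$$
This is independent of the choice of $z$ and additive in $P$. The
\emph{Betti measure} of $P$ is the measure on $\C\setminus\phi^{-1}(S)$
given by
\begin{equation}\label{eq:betti}
\beta_P=dd^c\bigl(\pi\,{}^t(\im z)\,Y^{-1}\im z\bigr)
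={}^t\bar\eta_P\,Y^{-1}\eta_P\;\tfrac i2\,dt\wedge d\bar t .
\end{equation}
It is the pull-back by $P$ of the Betti form, which represents the
polarization locally over the base; see \cite{Mok} and
\cite{DGH}*{\S2}. Extending $\eta$ by $\R$-linearity defines $\beta_x$
for all $x\in A(\C(u))\otimes\R$. Differentiating the definition of
$\eta$ gives
\begin{equation}\label{eq:elliptic}
\frac{\partial\eta_x}{\partial\bar t}=\frac1{2i}\,\tau'Y^{-1}\bar\eta_x .
\end{equation}

For a real Lipschitz function $\varphi$ on $\P^1(\C)$ let
$\DD(\varphi)=\frac1{2\pi}\int|\nabla\varphi|^2$, a conformal
invariant. The \emph{energy} of a signed measure $\sigma$ of total mass
zero is
$$\EE(\sigma)=\sup_{\DD(\varphi)\le1}\Bigl(\int\varphi\,d\sigma\Bigr)^2.$$
Its square root satisfies the triangle inequality and is lower
semicontinuous for weak convergence. If $\sigma$ has a continuous
potential, then
$\EE(\sigma)=-\iint\log|x-y|\,d\sigma(x)\,d\sigma(y)$.

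Finally, let $\nu=\frac1{2N}dd^c\log(1+|\phi|^2)$. This is the pull-back
by $\phi$ of the Fubini--Study measure, scaled to have mass 1.

\begin{thm}\label{thm:fluct}
For every $\Lambda\ge1$ there is a number $R=R(A,S,\Lambda)$ with the
following property. Let $W\subset A(\C(u))\otimes\R$ be a subspace of
finite dimension $r\ge1$, with a Euclidean norm such that $\beta_x$ has
total mass $|x|^2$. Write $\avg$ for the average over the unit sphere
of $W$. If
$$\avg\,\EE(\beta_x-\nu)\le\Lambda/N,$$
then $\min(r,N)\le R$.
\end{thm}

The proof takes the rest of the section. In it, $c$ and $C$ denote
positive constants which depend only on $A$, $S$ and $\Lambda$. The
phenomenon at work is the recurrence of planar graphs, and the use of
random square grids is borrowed from \cite{BS}.

For a Borel set $E$, define a positive semi-definite operator $T_E$ on
$W$ by $\langle T_Ex,x\rangle=\beta_x(E)$. Let $\mu=\avg\,\beta_x$, so
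that $\mu(E)=\tr(T_E)/r$. By convexity $\EE(\mu-\nu)\le\Lambda/N$. The
formula for the fourth moments of a sphere shows that the variance of
$\beta_x(E)$ is
\begin{equation}\label{eq:var}
\var(E)=\frac2{r+2}\Bigl(\frac{\tr T_E^2}{r}-\mu(E)^2\Bigr).
\end{equation}

\subsection{The thick part}
Distances, areas and balls $B(u,\epsilon)$ in the $u$-plane will refer
to the flat metric $|\phi'(u)|\,|du|$. Let $Z$ consist of $\phi^{-1}(S)$
and the critical points of $\phi$, and let $\varrho(u)$ be the distance
from $u$ to $Z$. Then $\phi$ maps $B(u,\varrho(u))$ bijectively onto a
Euclidean disc of the same radius which avoids $S$. The cone angles at
the points of $Z$ add up to at most $2\pi(|S|+2)N$, so the set
$\{\varrho<s\}$ has area at most $CNs^2$ for every $s>0$. Also $\nu$ has
density at most $1/N$.

For small $\delta>0$, let $\chi(s)$ be 1 for $s\le\delta$, be 0 for
$s\ge\sqrt\delta$, and be linear in $\log s$ in between. Put
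$\varphi=\chi(\varrho)+\chi(1/|\phi|)$. Summing the area bound over
dyadic ranges of $\varrho$ gives $\DD(\varphi)\le CN/\log(1/\delta)$.
Moreover $\int\varphi\,d\nu\le C\delta$. Hence
$$\int\varphi\,d\mu\le C\delta+C/\sqrt{\log(1/\delta)}.$$
Fix $\delta<1$, depending only on $S$ and $\Lambda$, so that this is at
most $1/2$. Then the set
$$\Theta=\{\varrho\ge\delta,\ |\phi|\le1/\delta\}$$
has $\mu(\Theta)\ge1/2$ and area at most $CN$.

For $u\in\Theta$ put $M(u)=\mu(B(u,\delta/10))$. We claim that
\begin{equation}\label{eq:L2}
\int_\Theta M^2\le C/N,
\end{equation}
the integral being with respect to area. Choose a maximal
$\delta/10$-separated subset $\{u_i\}$ of $\Theta$; it has at most $CN$
elements. Choose functions $0\le\varphi_i\le1$ with gradient at most
$C$, equal to 1 on $B(u_i,\delta/5)$ and supported in
$B(u_i,2\delta/5)$. The supports have bounded overlap. So if
$a_i=\int\varphi_i\,d(\mu-\nu)$, then
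$\DD(\sum a_i\varphi_i)\le C\sum a_i^2$, and testing $\mu-\nu$ against
this function gives $\sum a_i^2\le C/N$. Since
$\int\varphi_i\,d\nu\le C/N$, we get
$\sum_i\mu(B(u_i,\delta/5))^2\le C/N$. This implies \eqref{eq:L2}.

\subsection{A grid}
Let $Q_0=[0,1)^2\subset\C$. By a \emph{grid} we mean the family of all
squares $b+2^{-l}a(Q_0+m)$ with $l\ge0$ and $m\in\Z[i]$, for fixed
$a\in\C^\times$ and $b\in\C$.

\begin{slemma}\label{lem:grid}
There are grids with $|a|$ arbitrarily large such that
$\sum_Q\var(Q)\le C/N$, the sum being over all squares of the grid.
\end{slemma}

\begin{proof}
Let $\sigma$ be a finite signed measure on $\C$ of total mass zero.
Testing against Schwartz functions shows that
$\int|\hat\sigma(\xi)|^2|\xi|^{-2}d\xi\le C\EE(\sigma)$. Writing $da$,
$db$, $d\xi$ for Lebesgue measure on $\C$, Plancherel's formula gives
$$\iint\sigma(b+aQ_0)^2\,\frac{db\,da}{|a|^4}
=c\iint|\hat\sigma(\xi)|^2\,|\widehat{1_{Q_0}}(\bar a\xi)|^2\,da\,d\xi
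\le C\EE(\sigma).$$
Choose $a$ in a large annulus $a_0\le|a|<2a_0$ according to the measure
$da/|a|^2$, and then choose $b$ uniformly in $aQ_0$. The expected value
of $\sum_Q\sigma(Q)^2$ is an absolute constant times the part of the
left-hand integral where $|a|<2a_0$. Now take $\sigma=\beta_x-\nu$,
average over $x$, and use
$\var(Q)\le\avg\,(\beta_x(Q)-\nu(Q))^2$.
\end{proof}

Fix such a grid, with $|a|$ greater than the Euclidean diameter of the
set $\{|\phi|\le1+1/\delta\}$. That set then meets at most four of the
largest squares.

\begin{slemma}\label{lem:leaves}
The set $\{|\phi|\le1+1/\delta\}$ contains $n\ge cN$ disjoint squares
$Q$ of the grid, each with $\tr T_Q^2\ge cr^2/N^2$.
\end{slemma}

\begin{proof}
Let $T(u)$ be the density of $E\mapsto T_E$ with respect to area, and
let $m(u)=\tr T(u)/r$. By \eqref{eq:betti}, $T(u)$ has rank at most $2g$.
Write $\|\cdot\|$ for the Hilbert--Schmidt norm.

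For $u\in\Theta$, the disc $\phi(B(u,\delta/2))$ lies in a fixed compact
subset of $\C\setminus S$. So we may choose $\tau$ on it with $Y^{-1}$,
$\tau$ and the derivatives of $\tau$ uniformly bounded. The interior
estimates for the elliptic system \eqref{eq:elliptic} give
$$\sup_{B(u,\delta/20)}\bigl(|\eta_x|^2+|\nabla\eta_x|^2\bigr)
\le C\beta_x(B(u,\delta/10)).$$
Summing over an orthonormal basis of $W$, we obtain
\begin{equation}\label{eq:lip}
m(u)\le CM(u),\qquad \|T(u')-T(u)\|\le C\epsilon\,rM(u)
\end{equation}
for $u'\in B(u,\epsilon)$ and $\epsilon\le\delta/20$.

Let $\Theta'\subset\Theta$ be the set where $m\ge1/(C_1N)$ and
$M\le C_1/N$. The part of $\Theta$ where the first condition fails has
$\mu$-measure at most $C/C_1$, by the bound on the area of $\Theta$. The
same holds for the second condition, by \eqref{eq:L2} and
\eqref{eq:lip}. Fix $C_1$ so large that $\mu(\Theta')\ge1/4$. As
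$m\le C/N$ on $\Theta'$, the area of $\Theta'$ is at least $cN$.

For $u\in\Theta'$ we have $\|T(u)\|\ge rm(u)/\sqrt{2g}\ge cr/N$. By
\eqref{eq:lip} we may fix a constant $\epsilon$ such that
$\|T(u')-T(u)\|\le\frac12\|T(u)\|$ on $B(u,\epsilon)$ for all
$u\in\Theta'$. A maximal $2\epsilon$-separated subset of $\Theta'$ has at
least $cN$ points $u$, and the balls $B(u,\epsilon)$ around them are
disjoint. Apply Koebe's distortion theorem to the inverse of $\phi$ on
$B(u,\delta)$. It shows that $B(u,\epsilon)$ contains a square $Q$ of the
grid whose area in the flat metric is at least $c\epsilon^2$. For this
square $\|T_Q\|\ge cr/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fluct}}
Call the $n$ squares of Lemma~\ref{lem:leaves} \emph{leaves}. For each
$j\ge1$, put $k=100^j$ and carry out the following construction, which
we call stage $j$. Go through the squares that contain a leaf, from
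smaller to larger. Select a square if it contains at least $k$ leaves
that lie in no square already selected at this stage. Since a square has
four children, the number of such leaves is then less than $4k$.

The \emph{piece} of a selected square $Q$ is what remains of $Q$ after
removing the maximal selected squares strictly inside it. Those squares
and $Q$ itself are the \emph{sides} of the piece. The pieces are disjoint
and there are at most $n/k$ of them. Each contains fewer than $4k$
leaves, and fewer than $4k$ leaves lie in no piece. A square is a side of
at most two pieces of a given stage.

Discard a piece $E$ if it has more than 21 sides, or if
$\mu(E)>20k/n$, or if one of its sides is selected at a stage $j'>j$.
The number of pieces discarded is at most
$$\Bigl(\frac1{20}+\frac1{20}+\frac2{99}\Bigr)\frac nk<\frac n{8k}.$$
So if $16k\le n$, the remaining pieces contain at least $n/4$ leaves.

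The trace of a product of two positive semi-definite operators is
non-negative. Hence $\tr T_E^2$ is at least the sum of $\tr T_Q^2$ over
the leaves $Q\subset E$. Summing \eqref{eq:var} over the remaining pieces
of stage $j$, we find
$$\sum_E\var(E)\ge\frac2{r+2}
\Bigl(\frac n4\cdot\frac{cr}{N^2}-\frac{20k}n\Bigr).$$
Since $n\ge cN$, there are constants $c_1,c_2>0$ such that
$\sum_E\var(E)\ge c_1/N$ whenever $100^j\le c_2\min(r,N)$.

By the Cauchy--Schwarz inequality, $\var(E)$ is at most 21 times the sum
of $\var(Q)$ over the sides $Q$ of $E$. Taking all stages together, each
square is a side of at most two remaining pieces. So if $J$ is the number
of $j\ge1$ with $100^j\le c_2\min(r,N)$, Lemma~\ref{lem:grid} gives
$$Jc_1/N\le42\sum_Q\var(Q)\le C/N.$$
Thus $J$ is bounded, and so is $\min(r,N)$. \qed

\section{An arithmetic bound for the energy}\label{s:arith}

\subsection{Notation}\label{ss:arith}
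If $v$ is a place of a number field $L$, then $|\cdot|_v$ extends the
usual absolute value on $\Q$ and $n_v=[L_v:\Q_v]/[L:\Q]$. The sums
$\sum_vn_v(\cdots)$ below do not change when $L$ is enlarged, and we
always take $L$ large enough for the objects at hand to be defined over
it.

Let $K$ be a number field and let $A/K(t)$ have type $I_0^*$ at $0$. Let
$B$ be the twist of $A$ by $t$. Choose a finite set $\Sigma$ of places of
$K$, containing those above $\infty$ and 2, such that $B$ extends to an
abelian scheme $\BB$ over $\OO_{K,\Sigma}[t,1/G]$, embedded in a
projective space over that ring, for some polynomial $G$ with $G(0)=1$.
Every sufficiently large $\Sigma$ will do. For a place $v$ of a larger
field, $v\in\Sigma$ means that $v$ lies above $\Sigma$. Let $S$ be the set
of zeroes of $tG$.

Regard points of the projective space as linear forms up to scalars, and
send $x\in\BB$ to the product of the forms $x$ and $-x$. This defines a
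morphism $\psi:\BB\to\P^m$ with $\psi(-x)=\psi(x)$. It descends to $A$,
and we polarize $A$ and $B$ by the symmetric ample bundle
$\psi^*\OO(1)$.

Let $\phi$ be a monic polynomial of degree $N\ge1$ with simple roots,
whose coefficients are algebraic integers. Put $t=\phi(u)$. The letter $w$
will always denote a root of $\phi$. Inertia at $w$ acts on the Tate
module of $A$ through $-1$, so the $\Qbar(u)/\Qbar$-trace of $A$ vanishes.
By the Lang--N\'eron theorem, $A(\Qbar(u))$ is finitely generated, and the
geometric canonical height $\hat h$ is positive definite on
$W=A(\Qbar(u))\otimes\R$; see \cite{Conrad}.

We identify $A(\Qbar(u))$ with the group of sections of $B$ over the curve
$$\CC:\quad s^2=\phi(u)$$
that are odd in $s$. Such a section is killed by 2 at each point $(w,0)$.

\subsection{Collisions of roots}
For each root $w$ and each place $v$ we define a number
$\rho_v(w)\in(0,1]$. If $v\in\Sigma$, it is the largest $\rho\le1$ such
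that the inverse branch $\iota_w$ of $\phi$ with $\iota_w(0)=w$ is analytic
on the disc $|t|_v<\rho$. If $v\notin\Sigma$, we put
$$\rho_v(w)=\max\bigl(|\phi'(w)|_v,|\phi''(w)|_v\bigr).$$
In the second case $\rho_v(w)=1$ unless $w$ is at least a triple root
modulo $v$. Set
$$\kappa_v(\phi)=\frac1N\sum_w\log\frac1{\rho_v(w)},\qquad
\kappa(\phi)=\sum_vn_v\kappa_v(\phi).$$

\begin{thm}\label{thm:criterion}
For every $\kappa_0$ there is a number $R=R(A,\Sigma,\kappa_0)$ such that
$$\rk A(\Qbar(u))\le R$$
for all $\phi$ as above with $\kappa(\phi)\le\kappa_0$.
\end{thm}

We prove this in Section~\ref{ss:criterion}. The underlying inequality
is the arithmetic Hodge index theorem on $\P^1$, in the form given by
Favre and Rivera-Letelier \cite{FRL}. Arithmetic intersection theory was
applied to sections of elliptic surfaces, and to real combinations of
them, by DeMarco and Mavraki \cite{DM20}, \cite{DM24}. In this section
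$C$ denotes a constant which depends only on $A$, $\Sigma$ and the model
chosen above.

\subsection{Local estimates}
Fix a point $P\in2A(\Qbar(u))$ of infinite order, so that $P$ vanishes at
each $(w,0)$. Let $k$ tend to infinity through the factorials. Write
$$\Phi=\psi\circ kP=(\Phi_0:\cdots:\Phi_m):\P^1\to\P^m$$
with coprime polynomials $\Phi_i(u)$. The degree of $\Phi$ is
$d=k^2\hat h(P)+O(1)$. Here and below, $O(1)$ and $o(1)$ refer to
$k\to\infty$ with $\phi$ and $P$ fixed. Put
$$U_v=\frac1d\log\|\Phi\|_v,$$
using the Euclidean norm if $v\mid\infty$ and the maximum norm otherwise.
At a finite place we view $U_v$ as a function on the Berkovich line over
$\C_v$.

We now attach a probability measure $\lambda_{w,v}$ to each $w$ and $v$.
For $v\in\Sigma$ it involves a constant $c_v\in(0,1)$, to be chosen below,
which is independent of $\phi$ and $P$ and depends only on the place of $K$
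under $v$. If $v\mid\infty$, then $\lambda_{w,v}$ is the image under
$\iota_w$ of the uniform measure on the circle $|t|=c_v\rho_v(w)$. If
$v\in\Sigma$ is finite, it is the Dirac mass at the Berkovich point of the
disc $\iota_w(\{|t|\le c_v\rho_v(w)\})$. If $v\notin\Sigma$, it is the Dirac
mass at the point of the disc $|u-w|\le\rho_v(w)$, and we set $c_v=1$. In
all cases
\begin{equation}\label{eq:logphi}
-\int\log|\phi|_v\,d\lambda_{w,v}\le
\log\frac1{c_v}+3\log\frac1{\rho_v(w)} .
\end{equation}
For $v\notin\Sigma$ this comes from the linear and quadratic terms in the
Taylor expansion of $\phi$ at $w$.

\begin{slemma}\label{lem:good}
If $v\notin\Sigma$, then $\int U_v\,d\lambda_{w,v}=U_v(w)$.
\end{slemma}

\begin{proof}
Let $D$ be the open disc $|u-w|<\rho_v(w)$. The Taylor coefficients of
$\phi$ at $w$ are integral, and on $D$ each term of degree at least 3 is
dominated by the linear or the quadratic term. So $|\phi|<1$ on $D$, and
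$\phi$ has at most two zeroes there. As $v\nmid2$, every unit on $D$ is a
square. Hence the inverse image $\tilde D$ of $D$ in $\CC$ is isomorphic to
an open subset of a smooth conic. It is connected because
$\tilde D\to D$ is ramified at $w$.

We argue as in \cite{Berkovich}*{\S4.5}. The reduction of $kP$ at a point
of $\tilde D$ is a point of the fibre of $\BB$ over $t=0$ modulo $v$, with
values in $\overline\F_p$ or in a rational function field over
$\overline\F_p$. That fibre is an abelian variety, so the reduction is a
closed point. Residue classes of closed points are open, so $kP$ maps
$\tilde D$ into a single residue class. Therefore $\Phi$ maps $D$ into a
single residue class of $\P^m$.

It follows that $\|\Phi\|_v=|\Phi_i|_v$ on $D$ for some $i$. This $\Phi_i$
has no zero in $D$, so its absolute value is constant on $D$. By continuity
$U_v$ takes the same value at the boundary point of $D$.
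\end{proof}

\begin{slemma}\label{lem:bad}
If $v\in\Sigma$ is finite and $c_v$ is small enough, then
$\int U_v\,d\lambda_{w,v}=U_v(w)$ for all large $k$.
\end{slemma}

\begin{proof}
We use Manin's differential equation for the logarithm of a section. Let
$B^\natural$ be the universal vector extension of $B$ over $\{G\ne0\}$. Its
Lie algebra $H$ is the dual of relative de Rham cohomology and carries the
Gauss--Manin connection $\nabla$. Sections of $B^\natural$ have a
logarithmic derivative. This is an $H$-valued 1-form, which is algebraic
for an algebraic section and equals $\nabla\tilde z$ for the section
$\exp\tilde z$; see \cite{MM} and the appendix of \cite{BP}.

Choose $b_v\le1$ such that on $|t|<b_v$ we have $G\ne0$ and $H$ has a basis
of horizontal sections. Choose $c_v<b_v$ such that $\psi$ maps the zero
section over $|t|\le c_v$ into a single residue class.

The part of $\CC$ over $\iota_w(\{|t|<b_v\rho_v(w)\})$ is an open disc with
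coordinate $s$. The part of $\CC$ over $\{G\ne0\}$ is affine, so $P$ lifts
there to a section of $B^\natural$, and we may assume that the lift vanishes
at $(w,0)$. Its formal logarithm $\tilde z(s)$ is such that $\nabla\tilde z$
is a regular algebraic form. In a horizontal basis, $\tilde z$ is thus the
integral of a power series which converges on the open disc. So $\tilde z$
converges there too.

Hence the logarithm $z\in\Lie B$ of $P$ is bounded on the closed disc
$|s|^2\le c_v\rho_v(w)$. Since $|k|_v\to0$, for large $k$ the section
$\exp(kz)$ is defined on this closed disc and is uniformly close to zero.
It equals $kP$ by the identity theorem. So $\Phi$ maps the corresponding
disc in the $u$-line into a single residue class, and we conclude as in
Lemma~\ref{lem:good}.
\end{proof}

At an archimedean place, $\psi^*\omega_{FS}$ differs from the Betti form,
locally over the base, by $dd^c$ of a smooth function. Hence, locally on the
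part of $\CC$ where $G\ne0$,
\begin{equation}\label{eq:FS}
d\cdot dd^cU_v=k^2\beta_{P,v}+dd^c(O(1)).
\end{equation}
In particular, the probability measures $dd^cU_v$ converge weakly to
$\beta_{P,v}/\hat h(P)$ on $\C\setminus\phi^{-1}(S)$, and $\beta_{P,v}$ has
mass at most $\hat h(P)$.

\begin{slemma}\label{lem:arch}
If $v\mid\infty$, then $c_v$ can be chosen so that
$$\sum_w\Bigl(\int U_v\,d\lambda_{w,v}-U_v(w)\Bigr)\le C+o(1).$$
\end{slemma}

\begin{proof}
Choose $b_v<1$ such that $G\ne0$ on $|t|\le b_v$, and choose a period matrix
for $B$ on this disc, with imaginary part $Y$. The sets
$D_w=\iota_w(\{|t|\le b_v\rho_v(w)\})$ are disjoint, since two inverse
branches which agree at one point also agree at 0.

Over $D_w$ write $P=\exp z$ with $z=\sum_{j\ge1}a_js^j$. Let $V_w(\rho)$ be
the mean of $\pi\,{}^t(\im z)Y^{-1}\im z$ on the circle $|s|^2=\rho$. It lies
between two fixed positive multiples of $\sum|a_j|^2\rho^j$. So if $c_v/b_v$
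is small enough, then $V_w(c_v\rho_v(w))\le\frac12V_w(b_v\rho_v(w))$. By
\eqref{eq:betti} and Jensen's formula,
$$V_w(c_v\rho_v(w))\le V_w(b_v\rho_v(w))-V_w(c_v\rho_v(w))
\le\log(b_v/c_v)\,\beta_{P,v}(D_w).$$
By \eqref{eq:FS}, the term indexed by $w$ in the lemma tends to
$V_w(c_v\rho_v(w))/\hat h(P)$. Summing over $w$ gives the result.
\end{proof}

\subsection{The product formula}
For $v\mid\infty$, let $\nu_v$ be the measure $\nu$ of Section~\ref{ss:betti}
formed at the place $v$.

\begin{sprop}\label{prop:energy}
Let $x\in W$ with $\hat h(x)=1$. Then each $\beta_{x,v}$ is a probability
measure, and
$$\sum_{v\mid\infty}n_v\,\EE(\beta_{x,v}-\nu_v)\le\frac{C(1+\kappa(\phi))}N .$$
\end{sprop}

\begin{proof}
Keep $P$ and $\Phi$ as above. Write
$I_v(\sigma,\sigma')=\iint\log|y-y'|_v\,d\sigma(y)\,d\sigma'(y')$. At a
finite place, $|y-y'|_v$ denotes the usual extension of the distance to the
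Berkovich line (the Hsia kernel). We need two standard facts \cite{FRL},
\cite{BR}. First, there is a probability measure $\mu_v$ with
$$U_v(y)=\ell_v+\int\log|y-y'|_v\,d\mu_v(y')$$
for a constant $\ell_v$; if $v\mid\infty$, then $\mu_v=dd^cU_v$. Second, the
energy $\EE_v(\sigma)=-I_v(\sigma,\sigma)$ is non-negative when $\sigma$ has
mass zero and a continuous potential.

Number the coordinates so that $\Phi_0$ has degree $d$, and write
$\Phi_0=a\prod_{j=1}^d(u-z_j)$. Since $U_v\ge\frac1d\log|\Phi_0|_v$, we have
$$\ell_v+\int U_v\,d\mu_v\ge\frac1d\Bigl(\log|a|_v+\sum_jU_v(z_j)\Bigr).$$
For algebraic $z$, the sum $d\sum_vn_vU_v(z)$ is the Weil height of
$\Phi(z)$, which is non-negative. By the product formula,
\begin{equation}\label{eq:nef}
\sum_vn_v\Bigl(\ell_v+\int U_v\,d\mu_v\Bigr)\ge0 .
\end{equation}

Let $\lambda_v=\frac1N\sum_w\lambda_{w,v}$. Expanding the energy gives
\begin{equation}\label{eq:expand}
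\EE_v(\mu_v-\lambda_v)=-\Bigl(\ell_v+\int U_v\,d\mu_v\Bigr)
+2\int U_v\,d\lambda_v-I_v(\lambda_v,\lambda_v).
\end{equation}
The point $\Phi(w)$ is the image under $\psi$ of the origin of the fibre at
$t=0$, and so it does not depend on $k$. Thus $\sum_vn_vU_v(w)=o(1)$, and
Lemmas~\ref{lem:good}, \ref{lem:bad} and \ref{lem:arch} give
$$\sum_vn_v\int U_v\,d\lambda_v\le C/N+o(1).$$
Next, subharmonicity gives
$\int\log|y-y'|_v\,d\lambda_{w',v}(y')\ge\log|y-w'|_v$ for each root $w'$.
Summing over $w'$ and using \eqref{eq:logphi}, we get
\begin{equation}\label{eq:self}
-I_v(\lambda_v,\lambda_v)\le-\frac1N\int\log|\phi|_v\,d\lambda_v
\le\frac{\log(1/c_v)+3\kappa_v(\phi)}N .
\end{equation}
Sum \eqref{eq:expand} over $v$, use \eqref{eq:nef}, and drop the energies
at the finite places. The result is
$$\sum_{v\mid\infty}n_v\,\EE(\mu_v-\lambda_v)\le
\frac{C+3\kappa(\phi)}N+o(1).$$

For $v\mid\infty$, the potential $\frac1{2N}\log(1+|\phi|^2)$ of $\nu_v$ is
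non-negative, and it is at most $1/(2N)$ on the support of $\lambda_v$. So
$\EE(\lambda_v-\nu_v)\le-I_v(\lambda_v,\lambda_v)+1/N$. By \eqref{eq:self}
and the triangle inequality,
$$\sum_{v\mid\infty}n_v\,\EE(\mu_v-\nu_v)\le
\frac{C(1+\kappa(\phi))}N+o(1).$$

Pass to weak limits of the $\mu_v$ on $\P^1(\C)$ along a subsequence. By
lower semicontinuity the limits satisfy the same bound, so they have no
atoms. By \eqref{eq:FS} they are therefore the measures
$\beta_{P,v}/\hat h(P)$. This proves the proposition for
$x=P/\hat h(P)^{1/2}$. Such $x$ are dense in the unit sphere of $W$, and
$\beta_{x,v}$ is quadratic in $x$. The general case follows by lower
semicontinuity again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{ss:criterion}
Let $r=\dim W$, which we may suppose positive. Average
Proposition~\ref{prop:energy} over the unit sphere of $W$. Since
$\sum_{v\mid\infty}n_v=1$, there is an archimedean place $v$ with
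$$\avg\,\EE(\beta_{x,v}-\nu_v)\le C(1+\kappa_0)/N.$$
As $K$ has only finitely many complex embeddings, Theorem~\ref{thm:fluct}
bounds $\min(r,N)$ in terms of $A$, $\Sigma$ and $\kappa_0$.

Finally, $A(\Qbar(u))/2A(\Qbar(u))$ embeds in
$H^1(\C\setminus\phi^{-1}(S),A[2])$, so $r\le2|S|N\dim A$. Hence $r$ is
bounded. \qed

\section{Collisions for iterates}\label{s:iterates}

\subsection{Notation}
Let $f$ satisfy the hypotheses of Theorem~\ref{thm:main}. The letters
$\gamma$ and $\gamma'$ will denote roots of $f'$. The critical values of
$f^n$ are the $f^i(\gamma)$ with $1\le i\le n$, and the pair $(\gamma,i)$
accounts for $e^{n-i}$ critical points. By (iii) these values are non-zero,
so $f^n$ has simple roots. By (i), the numbers
$$R_0=\mathrm{Res}(f',f''),\qquad
R_j=\prod_{\gamma,\gamma'}\bigl(f^j(\gamma)-\gamma'\bigr)\quad(j\ge1)$$
are non-zero.

Enlarge $K$ to contain the coefficients of $f$ and all the $\gamma$. Enlarge
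$\Sigma$ so that $e$, $R_0$ and $R_1$ are units outside $\Sigma$. Constants
$C$ may now depend on $f$, $K$ and $\Sigma$.

We write $h$ for the absolute logarithmic Weil height. Recall that there is
a function $h_f=h+O(1)$ on $\Qbar$ with $h_f\circ f=e\,h_f$, and that it
vanishes only at preperiodic points \cite{CS}. Our goal is the following.

\begin{thm}\label{thm:kappa}
The sequence $\kappa(f^n)$ is bounded.
\end{thm}

\subsection{The places in $\Sigma$}

\begin{slemma}\label{lem:critical}
Let $\phi$ be as in Section~\ref{ss:arith} and let $v\in\Sigma$. If $v$ is
finite, assume that $\phi'$ is non-zero modulo $v$. Then
$$\kappa_v(\phi)\le\frac2N\sum_{\phi'(\xi)=0}\log^+\frac1{|\phi(\xi)|_v},$$
where the $\xi$ are counted with multiplicity. For finite $v$, the sum on
the right equals $-\log|\prod_w\phi'(w)|_v$.
\end{slemma}

\begin{proof}
Let $v\mid\infty$ and $\rho\le1$. The components of $\{|\phi|<\rho\}$ are
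simply connected, so one of degree $d$ contains $d$ roots and $d-1$ critical
points. If $\rho_v(w)<\rho$, then the component of $w$ has $d\ge2$. So the
number of such $w$ is at most twice the number of $\xi$ with
$|\phi(\xi)|<\rho$. Now integrate against $d\rho/\rho$.

Let $v$ be finite. Then $\phi$ is injective on the disc
$|u-w|<|\phi'(w)|$, and so $\rho_v(w)\ge|\phi'(w)|^2$. We have
$\prod_w|\phi'(w)|=|N|^N\prod_\xi|\phi(\xi)|$. Here $|\phi(\xi)|=|\xi|^N$ if
$|\xi|>1$, and $|\phi(\xi)|\le1$ otherwise. By Gauss's lemma,
$|N|\prod_\xi\max(1,|\xi|)=1$. Both claims follow.
\end{proof}

Taking $\phi=f^n$ and using (ii), we get for each $v\in\Sigma$
\begin{equation}\label{eq:series}
\kappa_v(f^n)\le2\sum_\gamma\sum_{i\ge1}e^{-i}
\log^+\frac1{|f^i(\gamma)|_v}.
\end{equation}
At archimedean places the series converges by (iii). At finite places we use
the following quantitative form of Roth's theorem, which is contained in the
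case $n=2$ of \cite{EF}*{Thm.~3.1}.

\begin{sthm}\label{thm:roth}
Let $v$ be a finite place of $K$, with $|\cdot|_v$ extended to $\Qbar$.
There is a constant $C$ with the following property. If $\alpha$ has degree
at most $D$ over $K$, then there are at most $C\log^2(2D)$ elements
$\beta\in K$ with
$$|\beta|_v\le1,\qquad h(\beta)\ge C(1+h(\alpha)),\qquad
n_v\log|\beta-\alpha|_v\le-3h(\beta).$$
\end{sthm}

\begin{slemma}\label{lem:series}
The series in \eqref{eq:series} converges at every finite place $v$.
\end{slemma}

\begin{proof}
Fix $\gamma$ and put $l_i=\log^+(1/|f^i(\gamma)|_v)$. We may assume that
$\gamma$ is not preperiodic and that $l_i>0$ for infinitely many $i$. Then
$\gamma$ is $v$-integral and 0 is periodic modulo $v$, say of exact period
$m$. The $i$ with $l_i>0$ form a progression $i_0,i_0+m,\dots$, and $F=f^m$
maps the disc $|z|_v<1$ to itself.

Suppose that $|F'(0)|_v<1$. Then $F$ is a contraction of the maximal ideal of
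the ring of integers of $K_v$. So along the progression, $f^i(\gamma)$ tends
to a fixed point $z_0$ of $F$. If $z_0\ne0$, then $l_i$ is bounded. If
$z_0=0$, then $F'(0)\ne0$ because $F$ has simple roots, and $l_i=O(i)$. In
both cases the series converges.

Suppose that $|F'(0)|_v=1$. Then $F$ is an isometric bijection of the disc.
For $k\ge1$, let $\alpha_k$ be the root of $F^k$ in the disc. It has degree at
most $e^{mk}$ over $K$, and $h(\alpha_k)\le C$. For $i\ge i_0+mk$ in the
progression, the number $\beta=f^{i-mk}(\gamma)$ satisfies
$$-\log|\beta-\alpha_k|_v=l_i,\qquad h(\beta)=e^{i-mk}h_f(\gamma)+O(1).$$
Distinct $i$ give distinct $\beta$. So there is a constant $C_1$ such that
Theorem~\ref{thm:roth} applies to $\beta$ whenever $i\ge mk+C_1$ and
$e^{-i}l_i\ge C_1e^{-mk}$. It follows that
$$\#\{i:e^{-i}l_i\ge C_1e^{-mk}\}\le Ck^2$$
for every $k\ge1$. Therefore $\sum_ie^{-i}l_i$ converges.
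\end{proof}

\subsection{The places outside $\Sigma$}
Let $v\notin\Sigma$ and write $\ord=-\log|\cdot|_v$. The $\gamma$ are
$v$-integral and distinct modulo $v$. If $z$ is integral and
$\ord f'(z)>0$, then $f''(z)$ is a unit and $\ord f'(z)=\ord(z-\gamma)$ for
one $\gamma$.

Since $R_1$ is a unit, no two consecutive points of an orbit are critical
modulo $v$. So all local degrees of the reduction of $f^j$ are at most
$2^{(j+1)/2}$. Hence, for every integral $y$,
\begin{equation}\label{eq:count}
\#\{z:f^j(z)=y,\ \ord f'(z)>0\}\le(e-1)2^{(j+1)/2}\le Ce^{j/2}.
\end{equation}

Let $\phi=f^n$. For a root $w$ of $\phi$ and $1\le i\le n$, put
$w_i=f^{n-i}(w)$ and $\delta_i=\ord f'(w_i)$. Note that $f^i(w_i)=0$.

\begin{slemma}\label{lem:triple}
We have $\log(1/\rho_v(w))\le3\sum_{i<l}\min(\delta_i,\delta_l)$.
\end{slemma}

\begin{proof}
By the chain rule,
$$\phi'(w)=\prod_if'(w_i),\qquad
\phi''(w)=\sum_if''(w_i)\prod_{l<i}f'(w_l)\prod_{l>i}f'(w_l)^2.$$
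Let $\delta_{i_0}$ be the largest of the $\delta_i$ and let $\Delta$ be the
sum of the others. Then $\Delta\le\sum_{i<l}\min(\delta_i,\delta_l)$. If
$\delta_{i_0}\le2\Delta$, then $\ord\phi'(w)\le3\Delta$. Otherwise
$f''(w_{i_0})$ is a unit, so the term $i=i_0$ of $\phi''(w)$ has order at most
$2\Delta$. Every other term has order at least $\delta_{i_0}>2\Delta$. So in
this case $\ord\phi''(w)\le2\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kappa}}
The places in $\Sigma$ make a bounded contribution, by \eqref{eq:series},
hypothesis (iii) and Lemma~\ref{lem:series}. By Lemma~\ref{lem:triple}, the
other places contribute at most $3\sum_{i,j\ge1}X_{i,j}$, where
$$X_{i,j}=e^{-i-j}\sum_{v\notin\Sigma}n_v\sum_{f^{i+j}(z)=0}
\min\bigl(\ord f'(z),\ \ord f'(f^j(z))\bigr).$$
We estimate $X_{i,j}$ in two ways.

First group the $z$ according to $y=f^j(z)$, and bound the minimum by
$\ord f'(y)$. By \eqref{eq:count}, each $y$ contributes at most $Ce^{j/2}$
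non-zero terms. The number
$$\prod_{f^i(y)=0}f'(y)=\pm e^{e^i}\prod_\gamma f^i(\gamma)$$
is non-zero and has height at most $Ce^i$. Hence $X_{i,j}\le Ce^{-j/2}$.

Second, if the minimum is positive, then it equals
$\min(\ord(z-\gamma),\ord(f^j(z)-\gamma'))$ for some $\gamma$ and $\gamma'$.
This is at most $\ord(f^j(\gamma)-\gamma')\le\ord R_j$. By \eqref{eq:count}
there are at most $Ce^{(i+j)/2}$ non-zero terms at each place, and
$h(R_j)\le Ce^j$. Hence $X_{i,j}\le Ce^{(j-i)/2}$.

The geometric mean of the two bounds, with weights $2/3$ and $1/3$, gives
$X_{i,j}\le Ce^{-(i+j)/6}$. So the double series converges. \qed

\section{Bounded ranks}
It remains to combine Sections~\ref{s:arith} and \ref{s:iterates} and to give
some examples.

\subsection{Proof of Theorem~\ref{thm:main}}
Put $K_n=\Qbar(t_n)$, so that $t=f^n(t_n)$. By Theorems~\ref{thm:criterion}
and \ref{thm:kappa}, the ranks of the finitely generated groups $A(K_n)$ are
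bounded. Choose $n_0$ at which the rank is largest.

Let $n\ge n_0$ and let $L$ be the Galois closure of $K_n$ over $\Qbar(t)$.
Since $f^n$ has simple roots, $L$ is unramified at $t=0$. The inertia group at
$t=0$ contains an element which acts as $-1$ on all torsion points of $A$. So
the torsion subgroup of $A(L)$ is killed by 2.

Now let $P\in A(K_n)$. Some non-zero multiple of $P$ lies in $A(K_{n_0})$, so
$\sigma P-P$ is torsion for every $\sigma\in\Gal(L/K_{n_0})$. Therefore
$2P\in A(K_{n_0})$. Thus multiplication by 2 maps $\bigcup_nA(K_n)$ into
$A(K_{n_0})$ with finite kernel, and the union is finitely generated. \qed

\subsection{Polynomials of every degree}\label{ss:polys}
Let $f_0\in\Z[z]$ be monic of degree $e\ge2$, with $f_0'$ primitive and
without multiple roots. An example is $z^e+z$. Let $f=f_0+c$ with $c\in\Z$. If
$|c|$ is large, the region $|z|\ge|c|/2$ is mapped into itself by $f$. It
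contains the critical values of $f$ and no critical point. So (i), (ii) and
(iii) hold.

For $f=z^2+z+c$ they hold for every integer $c\ge1$, because
$f^j(-1/2)\ge3/4$ for $j\ge1$. This sequence is strictly increasing. So the
tower is branched over infinitely many points, and by the Riemann--Hurwitz
formula the genera of its Galois closures are unbounded.

\subsection{Absolutely simple Jacobians}
Let $g\ge2$ and let $J$ be the Jacobian of $ty^2=x^{2g+1}-x+t-1$. By
\cite{UZ}*{Thm.~1.1}, $J$ is absolutely simple and its
$\overline{\Q(t)}/\Qbar$-trace vanishes. Its twist by $t$ is the Jacobian of
$y^2=x^{2g+1}-x-1+t$. This has good reduction at $t=0$ because
$x^{2g+1}-x-1$ has simple roots. So the Mordell--Weil group of $J$ over each
tower of Section~\ref{ss:polys} is finitely generated.

The same holds for the Jacobian of any curve $ty^2=F(x,t)$ such that $F$ is
monic in $x$ and $F(x,0)$ has simple roots. This includes elliptic curves of
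arbitrarily large height.

\subsection{Factors of hyperelliptic Jacobians}
Let $B$ be any abelian variety over $\Qbar$, and let $A$ be the twist by $t$ of
the constant abelian variety $B$. For $t=\phi(u)$, the rank of $A(\Qbar(u))$ is
that of $\Hom(J_\phi,B)$, where $J_\phi$ is the Jacobian of $s^2=\phi(u)$. So
for $f$ as in Theorem~\ref{thm:main}, every simple abelian variety over $\Qbar$
occurs with bounded multiplicity in the Jacobians of the curves $s^2=f^n(u)$.
Unlike the bounds on homomorphisms in \cite{UZ}, this requires no knowledge of
Galois groups.

\subsection{Trinomial extensions}
Theorem~\ref{thm:criterion} also applies to families of fields that do not form
a tower.

\begin{sthm}
Let $A$ be an abelian variety over $\Qbar(t)$ of type $I_0^*$ at $0$. Then the
rank of $A(\Qbar(u))$, where $t=u^a+u^b+1$, is bounded as $a>b\ge1$ run through
coprime integers.
\end{sthm}

\begin{proof}
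Let $\phi=u^a+u^b+1$. Apart from the value 1 at $u=0$, its critical values are
the numbers $1+\theta\zeta$ with $\zeta^{a-b}=1$, where
$$\theta^{a-b}=\pm\,b^b(a-b)^{a-b}/a^a.$$
Each complex absolute value of $\theta$ is at most $1-1/a$. So the roots of
$\phi$ are simple. The product of the $|1+\theta\zeta|$ is at least $1/a$ and
each factor is at most 2. By Lemma~\ref{lem:critical}, $\kappa_v(\phi)$ is
bounded for $v\mid\infty$.

For finite $v\in\Sigma$, the same lemma gives
$$\kappa_v(\phi)\le-\frac2a\log\bigl|a^a\pm b^b(a-b)^{a-b}\bigr|_v .$$
This vanishes if $v$ divides one of the pairwise coprime numbers $a$, $b$,
$a-b$. Otherwise we use Yu's theorem on $p$-adic linear forms in logarithms
\cite{Yu}. For a fixed prime $p$, it implies that a non-zero number
$1\pm x_1^{m_1}x_2^{m_2}x_3^{m_3}$ has $p$-adic valuation $O(\log^4(3a))$ when
the $x_i$ and $m_i$ are integers of absolute value at most $a$ and
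$p\nmid x_1x_2x_3$. So $\kappa_v(\phi)$ is bounded here too.

Finally, let $v\notin\Sigma$ and let $w$ be a root of $\phi$. Put $x=w^a$ and
$y=w^b$; these are units with $x+y=-1$. If $\rho_v(w)<1$, then
$ax+by\equiv a^2x+b^2y\equiv0$ modulo $v$. This gives
$a(a-b)\equiv b(a-b)\equiv0$, so $a\equiv b\not\equiv0$. Then $x+y\equiv0$, which
is false. Hence $\kappa_v(\phi)=0$.

Thus $\kappa(\phi)$ is bounded, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
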